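\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The exact rate of the random matrix approximation]{The Exact Rate of the Random Matrix Approximation to the Non-Commutative Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance between the empirical spectral process of an $n\times n$ matrix fractional Brownian motion and its limit is determined for every Hurst parameter $H\in(0,1)$. In the L\'evy metric, uniformly on $[0,T]$, it equals $\pi^{-1}\sqrt{2+1/H}\,(\log n)/n$, with an error of order at most $(\log\log n)/n$ in probability. For the corners of one infinite matrix, this constant is the almost sure lower limit, while the upper limit is $\pi^{-1}\sqrt{4+1/H}$. The proof rests on Gaussian integration by parts and a comparison with a branching random walk.
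\end{abstract}
\maketitle

\section{Introduction and main result}

The non-commutative fractional Brownian motion of Nourdin and Taqqu \cite{NT} is the centered semicircular process with covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$, where $H\in(0,1)$. Its law $\mu_t$ at time $t$ is the semicircle law of variance $t^{2H}$. By Voiculescu's theorem \cite{Vo}, its joint moments are the limits of those of a matrix fractional Brownian motion. Pardo, P\'erez and P\'erez-Abreu \cite{PPP} gave a functional form to this approximation: for $H>1/2$, the empirical spectral process of the matrix converges weakly to $(\mu_t)_{t\ge0}$ in $C(\R_+,\Pr(\R))$. Jaramillo, Pardo and P\'erez \cite{JPP} extended that theorem to all $H$, to other Gaussian entries and to general initial conditions. Neither paper gives a rate. D\'iaz, Jaramillo and Pardo \cite{DJP} later proved a functional central limit theorem for fixed smooth test functions.

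For a single matrix the rate is known. Claeys, Fahs, Lambert and Webb \cite{CFLW} showed that the Kolmogorov distance from the GUE spectrum to the semicircle law is asymptotic to $(\log n)/(\pi n)$. Bourgade, Lopatto and Zeitouni \cite{BLZ} obtained the corresponding bulk result for Wigner matrices and $\beta$-ensembles. The second order of a related maximum, that of the characteristic polynomial, is studied in \cite{AZ}. The work closest to ours is that of Keles \cite{Ke}, which builds on Bourgade and Falconet \cite{BF}. For the complex Hermitian Ornstein--Uhlenbeck process, it shows that the maximum of the centered eigenvalue counting function, over a time interval and over the bulk, is $(\sqrt2/\pi+o(1))\log n$ in probability. This corresponds to $H=1/2$. The proof uses the Markov property and a determinantal structure, and the model of \cite{PPP} has neither.

Our purpose is to find the exact rate in the theorem of \cite{PPP}, for every $H$. Let $\{b_{ij}:1\le i\le j<\infty\}$ be independent fractional Brownian motions of Hurst parameter $H$. Let $B^{(n)}(t)$ be the symmetric $n\times n$ matrix with entries $b_{ij}(t)/\sqrt n$ above the diagonal and $\sqrt2\,b_{ii}(t)/\sqrt n$ on it, and let $\mu^{(n)}_t$ be the empirical measure of its eigenvalues. The topology of $\Pr(\R)$ is given by the L\'evy distance
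\[
d_L(\mu,\nu)=\inf\{\varepsilon>0:\ \nu(-\infty,x-\varepsilon]-\varepsilon\le\mu(-\infty,x]\le\nu(-\infty,x+\varepsilon]+\varepsilon\ \text{ for all }x\}.
\]

\begin{theorem}\label{main}
Let $H\in(0,1)$ and $T>0$, and set
\[
\Delta_n=n\sup_{0\le t\le T}d_L(\mu^{(n)}_t,\mu_t).
\]
\begin{enumerate}
\item[(i)] There is $C=C(H,T)$ such that, for all large $n$ and all $y\ge0$,
\[
\Pb\left(\left|\Delta_n-\frac1\pi\sqrt{2+\frac1H}\,\log n\right|>y\right)\le(\log n)^Ce^{-y}.
\]
\item[(ii)] Almost surely,
\[
\liminf_{n\to\infty}\frac{\Delta_n}{\log n}=\frac1\pi\sqrt{2+\frac1H},\qquad
\limsup_{n\to\infty}\frac{\Delta_n}{\log n}=\frac1\pi\sqrt{4+\frac1H}.
\]
\end{enumerate}
\end{theorem}

Part (i) gives $\Delta_n=\pi^{-1}\sqrt{2+1/H}\,\log n+O(\log\log n)$ in every $L^p$, $p<\infty$. It also implies almost sure convergence in $C(\R_+,\Pr(\R))$, and hence the theorem of \cite{PPP}. Part (ii) is in the spirit of the law of fractional logarithm for the largest eigenvalue of nested matrices \cite{PZ,BBBK,BCEHK}.

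Theorem \ref{general} below is the analogous statement in the Kolmogorov distance, for real or complex matrices whose entries are Gaussian processes of regularity $H$. In the complex Ornstein--Uhlenbeck case it recovers the constant $\sqrt2/\pi$ of \cite{Ke}, includes the spectral edges, and reduces the error from $o(\log n)$ to $O(\log\log n)$. We treat only centered Gaussian entries, and we do not identify the coefficient of $\log\log n$.

Section 2 introduces the general model and the estimates at a fixed time. Section 3 contains the upper bound. In Section 4 we obtain an integration by parts formula for the smoothed counting function, with a kernel that is controlled down to the scale $(\log n)^{16}/n$. In Section 5 we derive the lower bound from this formula and prove Theorem \ref{general}. Theorem \ref{main} is proved in Section 6.

Background on random matrices, Gaussian analysis and concentration can be found in \cite{AGZ}, \cite{NP} and \cite{Ve}.

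\section{The eigenvalue counting function of a Gaussian matrix process}

Let $\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and let $F$ be its distribution function. For a self-adjoint matrix $A$ with eigenvalues $\lambda_1\le\dots\le\lambda_n$, put
\begin{equation}\label{hdef}
h(A,x)=\#\{k:\lambda_k\le x\}-nF(x),\qquad
h^*(A)=\sup_{x\in\R}|h(A,x)|=\tfrac12+\max_k\big|nF(\lambda_k)-k+\tfrac12\big|.
\end{equation}
Thus $h^*(A)/n$ is the Kolmogorov distance from the spectrum of $A$ to the semicircle law.

Let $\xi$ be a continuous centered Gaussian process of unit variance on a compact interval $J$. We assume that its covariance $r$ satisfies
\begin{equation}\label{reg}
c_0|t-s|^{2H}\le1-r(s,t)\le C_0|t-s|^{2H},\qquad s,t\in J,
\end{equation}
for some $c_0,C_0>0$. Using independent copies $\xi_{ij},\xi'_{ij}$ of $\xi$, we form an infinite self-adjoint matrix. For $\beta=1$ its entries are $\xi_{ij}$ above the diagonal and $\sqrt2\xi_{ii}$ on it. For $\beta=2$ they are $(\xi_{ij}+\mathrm i\xi'_{ij})/\sqrt2$ and $\xi_{ii}$. Let $X_n(t)$ be its upper left $n\times n$ corner, divided by $\sqrt n$. The law of $X_n(t)$ is the GOE or the GUE, and we call it G$\beta$E. Write $A_{[n]}$ for the upper left $n\times n$ corner of $A$. For $n\le n'$ and deterministic matrices $A,A'$ of the same symmetry type as $X_n$,
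\begin{equation}\label{cov}
\E\big[\Tr(X_n(s)A)\Tr(X_{n'}(t)A')\big]=\frac{2r(s,t)}{\beta\sqrt{nn'}}\Tr\big(AA'_{[n]}\big).
\end{equation}
We use throughout the notation
\[
v=\frac1{\beta\pi^2},\qquad\kappa(D)=\sqrt{2vD},\qquad
d=\begin{cases}1+\frac1{2H}&\text{if $J$ has positive length,}\\ 1&\text{if $J$ is a point.}\end{cases}
\]
The positive constants $c,C$ may depend on the model and on the parameter $\theta$ below. They do not depend on the size of the matrices, which is always assumed large.

\begin{lemma}\label{fixed}
Let $W$ be a G$\beta$E matrix of size $n$ and let $\theta\in\R$. For all $x\in\R$,
\begin{equation}\label{onept}
|\E h(W,x)|\le C,\qquad\E e^{\theta h(W,x)}\le Cn^{v\theta^2/2}.
\end{equation}
Moreover, for $\theta>0$,
\begin{equation}\label{star}
\E e^{\theta h^*(W)}\le Cn^{1+v\theta^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=2$. The first bound in (\ref{onept}) is the theorem of G\"otze and Tikhomirov \cite{GT}. For the second we use the asymptotics of Hankel determinants with a jump approaching the edge, from \cite[Section 1.3]{CFLW}. In our normalization they state that, for fixed real $\theta$ and a sufficiently large constant $M$,
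\[
\log\E e^{\theta h(W,x)}=\frac{\theta^2}{4\pi^2}\log\Big(n(1-x^2/4)^{3/2}\Big)+O(1),
\]
uniformly for $|x|\le x_*:=2(1-Mn^{-2/3})$. For $x>x_*$ we have $h(W,x_*)-C\le h(W,x)\le C$, because $n(1-F(x_*))\le C$. The case $x<-x_*$ is symmetric. This proves (\ref{onept}) for $\beta=2$.

For $\beta=1$ we use, as in \cite{OR}, the identity of Forrester and Rains \cite{FR}. Superpose the spectra of independent GOE matrices of sizes $n$ and $n+1$, both scaled to have off-diagonal variance $1/n$. The identity says that the points of even rank have the law of the spectrum of a GUE matrix $U$ of size $n$. Let $W$ be the smaller matrix and $W'$ the $n\times n$ corner of the larger one. By interlacing,
\[
|h(W,x)+h(W',x)-2h(U,x)|\le1.
\]
As $W$ and $W'$ are independent and have the same law, we get $|\E h(W,x)|\le C$ and
\[
\big(\E e^{\theta h(W,x)}\big)^2\le e^{|\theta|}\,\E e^{2\theta h(U,x)}\le Cn^{\theta^2/\pi^2}.
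\]

Finally, define $\gamma_k\in[-2,2]$ by $F(\gamma_k)=k/n$. Monotonicity gives $h^*(W)\le1+\max_{0\le k\le n}|h(W,\gamma_k)|$, and (\ref{star}) follows from (\ref{onept}).
\end{proof}

\section{An upper bound, uniformly in time}

In this section we show that $h^*(X_n(t))$ hardly moves on time intervals shorter than $n^{-1/(2H)}$. This is how $H$ enters the rate.

\begin{proposition}\label{upper}
Assume only the second inequality in (\ref{reg}), and let $J$ have length at most $(\log n)^2$. For each $\theta>0$ there is $C$, independent of $J$, such that
\[
\E\exp\Big(\theta\sup_{t\in J}h^*(X_n(t))\Big)\le(\log n)^Cn^{d+v\theta^2/2}.
\]
\end{proposition}

\begin{proof}
If $J$ is a point this is (\ref{star}), so let $J$ have positive length. By (\ref{hdef}), Weyl's inequality and $\varrho\le1/\pi$, the function $h^*$ is $(n/\pi)$-Lipschitz for the Hilbert--Schmidt norm.

We bound its increments by the rotation argument of Maurey and Pisier \cite{Pi}. Let $W,W'$ be independent G$\beta$E matrices, $W_\phi=W\cos\phi+W'\sin\phi$ and $a=\arccos r(s,t)$. Then $(W_0,W_a)$ has the law of $(X_n(s),X_n(t))$, and $\partial_\phi W_\phi$ is a G$\beta$E matrix independent of $W_\phi$. If $g$ is smooth and $(n/\pi)$-Lipschitz, Jensen's inequality and (\ref{cov}) give, for $\lambda\in\R$,
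\[
\E e^{\lambda(g(W_a)-g(W_0))}\le\frac1a\int_0^a\E e^{\lambda a\Tr(\nabla g(W_\phi)\partial_\phi W_\phi)}d\phi\le e^{v\lambda^2a^2n}.
\]
By uniform approximation the same holds for $g=h^*$. Since $a^2\le\frac{\pi^2}2(1-r(s,t))$, the process $h^*(X_n(t))$ has sub-Gaussian increments for the metric $C\sqrt n\,|t-s|^H$.

Split $J$ into at most $(\log n)^Cn^{1/(2H)}$ intervals of length at most $(n\log n)^{-1/(2H)}$, with left endpoints $t_i$. In the above metric, the diameter and the entropy integral of each interval are $O((\log n)^{-1/2})$. By Dudley's inequality \cite[Theorem 8.1.6]{Ve}, the oscillation of $h^*(X_n(\cdot))$ on one interval exceeds $C(1+u)(\log n)^{-1/2}$ with probability at most $2e^{-u^2}$. The largest of these oscillations, call it $V$, therefore satisfies
\begin{equation}\label{osc}
\Pb(V>y)\le n^{-cy^2},\qquad y\ge C.
\end{equation}
Put $Z=\max_ih^*(X_n(t_i))$. The supremum in the statement is at most $Z+V$, and
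\[
\E e^{\theta(Z+V)}\le e^{\theta y}\,\E e^{\theta Z}+\big(\E e^{2\theta Z}\big)^{1/2}\big(\E e^{2\theta V}1_{\{V>y\}}\big)^{1/2}.
\]
By (\ref{star}), $\E e^{\theta Z}\le(\log n)^Cn^{d+v\theta^2/2}$ and $\E e^{2\theta Z}\le n^C$. By (\ref{osc}), the last term is at most $1$ when $y$ is a large enough constant.
\end{proof}

\section{Integration by parts for the smoothed counting function}

For the lower bound we smooth $h$ with a Poisson kernel, as in \cite{CFLW,BLZ}, and consider all sizes $n\in[N,2N]$ together. From now on
\[
\ell=\log N,\qquad\eta=\ell^{16}/N,\qquad\mathcal D=\{x+\mathrm i\eta:|x|\le2-\ell^{-2}\}.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $p$, its complement has probability at most $C_pN^{-p}$, uniformly in the sizes, correlations, spectral parameters and indices involved. Polynomially many such events hold simultaneously w.o.p. By (\ref{star}), a G$\beta$E matrix $W$ with size in $[N,2N]$ satisfies
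\begin{equation}\label{rig}
h^*(W)\le\ell^2\qquad\text{w.o.p.}
\end{equation}

Let $m(z)=\int(x-z)^{-1}\varrho(x)dx$. It is the solution of $z=-m-1/m$ with $|m|<1$. For $z\in\mathcal D$,
\begin{equation}\label{mb}
\tfrac14\le|m(z)|<1,\qquad\im m(z)\ge\frac\pi2\min_{|x-\re z|\le\eta}\varrho(x)\ge\frac c\ell.
\end{equation}
For $q\in[0,1]$ and $z,w\in\mathcal D$, define
\[
\Lambda_q(z,w)=\log\left|\frac{1-q\,m(z)m(w)}{1-q\,\overline{m(z)}m(w)}\right|.
\]
On the macroscopic scale this kernel is known to describe the covariance of linear statistics at different times and sizes \cite{Bo,DJP}. The next lemma brings it down to the scale $\eta$. Two-time resolvent estimates for Markovian dynamics were obtained in \cite{BF,Ke} by stochastic calculus. Here we condition on one matrix and use the Schur complement formula.

\begin{lemma}\label{two}
Let $N\le n\le n'\le2N$, $\rho\in[0,1]$ and $q=\rho\sqrt{n/n'}$. Let $X,Y$ be jointly Gaussian G$\beta$E matrices of sizes $n,n'$, with cross-covariance given by (\ref{cov}) with $\rho$ in place of $r(s,t)$. For $z,w\in\mathcal D$ set
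\[
\mathcal T=\frac1n\Tr\Big(\im(X-z)^{-1}\,\big(\im(Y-w)^{-1}\big)_{[n]}\Big).
\]
Then, w.o.p.,
\[
\Big|\mathcal T-\frac12\partial_q\Lambda_q(z,w)\Big|\le\frac{C\ell^{-2}}{\eta+1-q}.
\]
\end{lemma}

\begin{proof}
Put
\[
\sigma^2=1-\rho^2,\qquad p=1-n/n',\qquad\tau=1-q^2=\sigma^2+\rho^2p,\qquad\varepsilon=\ell^2(N\eta)^{-1/2}=\ell^{-6}.
\]
Note that $\sigma^2\le\tau$ and $p\le\tau$. We can realize $Y$ as $(qX\oplus0)+W^\circ$, where $W$ is a G$\beta$E matrix of size $n'$ independent of $X$, and $W^\circ$ is $W$ with its $n\times n$ corner multiplied by $\sigma$. Conjugate $X$ by a diagonalizing matrix $U$, and $Y$ by $U\oplus\mathrm{Id}$. This preserves $\mathcal T$, both spectra, and the conditional law of $W$. We may thus assume that $X=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and (\ref{rig}) still holds for $X$ and $Y$. All estimates in this proof hold w.o.p.

We begin with two general facts. Let $Q$ be the resolvent at $w$ of a matrix obtained from $Y$ by deleting at most two rows and the corresponding columns. Interlacing, (\ref{rig}) and an integration by parts give $|\Tr Q-n'm(w)|\le\pi(\ell^2+2)/\eta$. Also $\sum_j|Q_{ij}|^2=\sum_j|Q_{ji}|^2=\eta^{-1}\im Q_{ii}$. Hence
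\begin{equation}\label{loc}
\frac1{n'}\Tr Q=m(w)+O(\varepsilon),\qquad\|Q\|_{HS}^2\le CN/\eta.
\end{equation}
Next, let $u$ have independent centered Gaussian coordinates, real or complex, with $\E|u_j|^2=1/n'$, and let $M$ be a matrix independent of $u$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{Ve} gives
\begin{equation}\label{HW}
\Big|u^*Mu-\frac1{n'}\Tr M\Big|\le\frac{\ell^2}{n'}\|M\|_{HS}.
\end{equation}

Fix $k\le n$, and let $Q$ now be the resolvent with row and column $k$ deleted. We claim that
\begin{equation}\label{block}
Q_{ij}=m(w)1_{\{i=j\}}+O(\varepsilon),\qquad n<i,j\le n'.
\end{equation}
For $j>n$ the $j$th column of $Y$ is that of $W$. The Schur complement formula, (\ref{loc}), (\ref{HW}) and $|W_{jj}|\le\ell/\sqrt N$ give
\[
1/Q_{jj}=-w-m(w)+O(\varepsilon)=1/m(w)+O(\varepsilon).
\]
This is the diagonal case. The law of $Q$ is invariant under orthogonal ($\beta=1$) or unitary ($\beta=2$) conjugations acting on the last $n'-n$ coordinates. So $e^*Qe=m(w)+O(\varepsilon)$ for each fixed real, respectively complex, unit vector $e$ supported there. Polarization gives (\ref{block}), since $Q$ is symmetric when $\beta=1$.

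The $k$th column of $Y$, without its diagonal entry, is $\Sigma^{1/2}u$. Here $u$ is as in (\ref{HW}) and independent of $Q$, and $\Sigma$ is diagonal with $\Sigma_{jj}=\sigma^2+\rho^21_{\{j>n\}}$. By (\ref{loc}) and (\ref{block}),
\[
\frac1{n'}\Tr(\Sigma Q)=\tau m(w)+O(\varepsilon\tau).
\]
Sort the entries of $Q$ according to whether none, one or both of their indices exceed $n$. The same estimates and the identity for the row and column sums give
\[
\frac1{n'^2}\|\Sigma^{1/2}Q\Sigma^{1/2}\|_{HS}^2\le C\Big(\frac{\sigma^4}{N\eta}+\frac{\sigma^2p}{N\eta}+\frac pN+p^2\varepsilon^2\Big)\le C\varepsilon^2(\tau+\eta)^2,
\]
where we used $p/N=p\eta/(N\eta)$. Likewise $\sigma|W_{kk}|\le\ell\sqrt{\tau/N}\le\varepsilon(\tau+\eta)$.

Let $R=(Y-w)^{-1}$ and $\zeta=w+\tau m(w)$. By (\ref{mb}), $\im\zeta\ge c(\tau+\eta)/\ell$. The Schur complement formula and (\ref{HW}) now give
\[
1/R_{kk}=q\lambda_k-\zeta+O\big(\ell^2\varepsilon(\tau+\eta)\big)=q\lambda_k-\zeta+O(\ell^{-3}\im\zeta).
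\]
Therefore $\im R_{kk}=(1+O(\ell^{-3}))\im(q\lambda_k-\zeta)^{-1}$ for all $k\le n$, and
\[
\mathcal T=\frac{1+O(\ell^{-3})}n\sum_{k=1}^ng(\lambda_k),\qquad g(x)=\im\frac1{x-z}\,\im\frac1{qx-\zeta}>0.
\]
We have $\int g\le\pi/\im\zeta$, and $|g'|\le2g/\eta$ because $\im\zeta\ge\eta$. By (\ref{rig}),
\[
\Big|\frac1n\sum_kg(\lambda_k)-\int g\varrho\Big|\le\frac{\ell^2}n\int|g'|\le\frac{C\ell^{-14}}{\im\zeta}.
\]
Since $\tau\ge1-q$, we obtain
\[
\Big|\mathcal T-\int g\varrho\Big|\le\frac{C\ell^{-3}}{\im\zeta}\le\frac{C\ell^{-2}}{\eta+1-q}.
\]

It remains to compute $\int g\varrho$, and by continuity we may take $q>0$. We have $\zeta/q=-qm(w)-1/(qm(w))$, so $m(\zeta/q)=qm(w)$. The identity $\frac{m(z)-m(z')}{z-z'}=\frac{m(z)m(z')}{1-m(z)m(z')}$ then yields
\[
\int\frac{\varrho(x)dx}{(x-z)(qx-\zeta)}=\frac{m(z)m(w)}{1-qm(z)m(w)},
\]
and the same holds with $\bar z$ in place of $z$. As $\im a\,\im b=\frac12\re(\bar ab-ab)$, we conclude that $\int g\varrho=\frac12\partial_q\Lambda_q(z,w)$.
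\end{proof}

Fix an interval $J_0=[t_0,t_0+|J_0|]\subset J$ on which $r\ge0$, of positive length unless $J$ is a point. Consider finitely many distinct points $(x_i,t_i,n_i)$ with $z_i=x_i+\mathrm i\eta\in\mathcal D$, $t_i\in J_0$ and $N\le n_i\le2N$. Set
\begin{equation}\label{Phi}
\widetilde h_i=\frac1\pi\int_\R\frac{\eta\,h(X_{n_i}(t_i),x)}{(x-x_i)^2+\eta^2}dx,\qquad\Phi_i=\widetilde h_i-\E\widetilde h_i,
\end{equation}
and
\[
\delta(i,j)=|x_i-x_j|+|t_i-t_j|^{2H}+|n_i-n_j|/N.
\]

\begin{lemma}\label{ibp}
There are random variables $\Gamma_{ij}$, functions of the matrix process with $|\Gamma_{ij}|\le N^2$, such that for every smooth $\psi$,
\begin{equation}\label{stein}
\E[\Phi_j\psi(\Phi)]=\sum_i\E[\Gamma_{ij}\,\partial_i\psi(\Phi)].
\end{equation}
For each $i$ and each $j\ne i$, w.o.p.,
\begin{equation}\label{Gb}
v\log\frac1\eta-2v\log\ell-C\le\Gamma_{ii}\le v\log\frac1\eta+C,\qquad\Gamma_{ij}\le v\log\frac1{\delta(i,j)}+C.
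\end{equation}
\end{lemma}

\begin{proof}
We use the Gaussian covariance identity (see \cite[Sections 2.8--2.9]{NP}). If $Z$ is a centered Gaussian vector with covariance $\mathsf C$, $Z'$ is an independent copy, and $f,g$ are smooth with bounded gradients, then
\[
\mathrm{Cov}(f(Z),g(Z))=\int_0^1\E\big\langle\nabla f(Z),\mathsf C\,\nabla g(uZ+\sqrt{1-u^2}Z')\big\rangle du.
\]
The variable $\Phi_i$ is a bounded smooth function of $X_{n_i}(t_i)$, with gradient $-\pi^{-1}\im(X_{n_i}(t_i)-z_i)^{-1}$. Let $X'$ be an independent copy of the matrix process and let $\E'$ denote expectation over it. Let $\mathcal T_{ij}(u)$ be the quantity of Lemma \ref{two} for the matrices
\[
X_{n_i}(t_i)\quad\text{and}\quad uX_{n_j}(t_j)+\sqrt{1-u^2}X'_{n_j}(t_j),
\]
at $z_i$ and $z_j$ respectively, with the smaller matrix in the role of $X$. By (\ref{cov}) and the chain rule, (\ref{stein}) holds with
\[
\Gamma_{ij}=2vq\int_0^1\E'\mathcal T_{ij}(u)\,du,\qquad q=r(t_i,t_j)\sqrt{\frac{n_i\wedge n_j}{n_i\vee n_j}}.
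\]
Since $0\le\mathcal T_{ij}(u)\le\eta^{-2}$, we have $|\Gamma_{ij}|\le N^2$.

Lemma \ref{two} applies to $\mathcal T_{ij}(u)$ with $uq$ in place of $q$. Let $\mathcal B_u$ be its exceptional event. As $\Lambda_0=0$,
\[
|\Gamma_{ij}-v\Lambda_q(z_i,z_j)|\le C\ell^{-2}\int_0^1\frac{q\,du}{\eta+1-uq}+C\eta^{-2}\int_0^1\E'1_{\mathcal B_u}du.
\]
The first term is $O(1/\ell)$. The expectation of the second is $O(N^{-p})$ for every $p$. By Markov's inequality, $|\Gamma_{ij}-v\Lambda_q(z_i,z_j)|\le1$ w.o.p.

Write $m_i=m(z_i)$. If $i=j$, then $q=1$. We have $1-|m_i|^2=\eta|m_i|^2/\im m_i$ and $\im m_i\le|1-m_i^2|\le2$. By (\ref{mb}),
\[
\frac c{\ell^2\eta}\le\frac{|1-m_i^2|}{1-|m_i|^2}\le\frac C\eta,
\]
which gives the bounds on $\Gamma_{ii}$.

If $i\ne j$, put $\Theta=|1-q\overline{m_i}m_j|$. By (\ref{reg}),
\[
\Theta\ge1-q\ge c\big(|t_i-t_j|^{2H}+|n_i-n_j|/N\big).
\]
Moreover $|m_i-m_j|\le|1-\overline{m_i}m_j|\le\Theta+1-q\le2\Theta$. From $z_i=-m_i-1/m_i$ and (\ref{mb}) we get $|x_i-x_j|\le17|m_i-m_j|$. So $\Theta\ge c\,\delta(i,j)$, and the bound on $\Gamma_{ij}$ follows from $\Lambda_q(z_i,z_j)\le\log(2/\Theta)$.
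\end{proof}

\section{The maximum of the counting function}

We now compare $\Phi$ with a branching random walk, as is commonly done for Gaussian log-correlated fields (see \cite{BZ}). Since $\Phi$ is not Gaussian, we use the interpolation of Chatterjee \cite{Ch} and of Nourdin, Peccati and Viens \cite{NPV}, in which a kernel as in (\ref{stein}) replaces the covariance. We apply it to a negative moment of a partition function, as in Kahane's convexity inequality \cite{Ka}.

Place independent standard Gaussian variables on the edges of the binary tree of depth $L$. For a leaf $i\in\{0,1\}^L$, let $G_i$ be the sum along the path from the root to $i$, and let $G^*_L=\max_iG_i$. It is known \cite{AR} that
\begin{equation}\label{brwmean}
\E G^*_L=\sqrt{2\log2}\,L-O(\log L).
\end{equation}
We need the following standard consequence.

\begin{lemma}\label{brw}
For each $\theta>0$ and all large $L$, we have $\E e^{-\theta G_L^*}\le L^Ce^{-\theta\sqrt{2\log2}\,L}$.
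\end{lemma}

\begin{proof}
Let $k=\lceil\log_2L\rceil$. Bound the maximum over the $2^k$ vertices of generation $k$ from below by the average. This gives $G^*_L\ge Z_0+2^{-k}\sum_{a=1}^{2^k}Z_a$, where all the variables are independent, $Z_0$ is centered Gaussian with variance at most $1$, and the others have the law of $G^*_{L-k}$. Each of the latter is a $\sqrt L$-Lipschitz function of a standard Gaussian vector. Gaussian concentration yields
\[
\E e^{-\theta G^*_L}\le\exp\Big(\frac{\theta^2}2+\frac{\theta^2L}{2^{k+1}}-\theta\,\E G^*_{L-k}\Big),
\]
and we conclude by (\ref{brwmean}).
\end{proof}

\begin{proposition}\label{lower}
Let $\alpha\in\{0,1\}$, $D=d+\alpha$ and $\theta>0$. Let $I$ be any interval of length $\ell^{-2}$ contained in $[-2+\ell^{-2},2-\ell^{-2}]$. Then, for $0\le y\le\kappa(D)\ell$,
\[
\Pb\Big(\max_{N\le n\le(1+\alpha)N}\ \sup_{t\in J,\,x\in I}h(X_n(t),x)\le\kappa(D)\ell-y\Big)\le\ell^Ce^{-\theta y}.
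\]
\end{proposition}

\begin{proof}
\emph{Step 1: embedding the tree.} Let $L=\lfloor D\log_2(1/(\eta\ell^6))\rfloor$. Then $2^L\le N^D$ and $L\log2=D\ell-O(\log\ell)$. Give the directions of space, time and size the weights $a_1=1$, $a_2=d-1$ and $a_3=\alpha$, whose sum is $D$.

We assign a direction $e(l)$ to each level $l=1,\dots,L$ in turn. Let $k_e(l)$ be the number of levels up to $l$ that are assigned to $e$. Choose for $e(l)$ any $e$ with $k_e(l-1)<a_el/D$. There is one, since $\sum_ek_e(l-1)=l-1$. Directions of weight zero are never chosen, and $k_e(l)\le a_el/D+1$ for all $e$ and $l$.

Put $\vartheta=\frac12(1-1/L)$. For a leaf $i=(i_1,\dots,i_L)$, define
\[
y_e(i)=\sum_{l:\,e(l)=e}i_l\,\vartheta^{k_e(l)}\in[0,1].
\]
Suppose that $i$ and $j$ first differ at level $l$, and let $e=e(l)$. Since $(1-1/L)^L\ge1/4$,
\begin{equation}\label{sep0}
|y_e(i)-y_e(j)|\ge\vartheta^{k_e(l)}\,\frac{1-2\vartheta}{1-\vartheta}\ge\frac{2^{-a_el/D}}{8L}.
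\end{equation}
With $x_0$ the left endpoint of $I$, set
\[
x_i=x_0+\frac{1+y_1(i)}{3\ell^2},\qquad t_i=t_0+|J_0|\,y_2(i),\qquad n_i=N+\lfloor Ny_3(i)\rfloor.
\]
Note that $n_i=N$ when $\alpha=0$. Because $N2^{-L/D}/(8L)\ge2$, the rounding in $n_i$ costs at most a factor $2$ in (\ref{sep0}). As $2H\le2$, in each of the three cases $e=1,2,3$ we obtain
\begin{equation}\label{sep}
\delta(i,j)\ge c\,\ell^{-3}2^{-l/D}.
\end{equation}

Let $\Phi$ and $\Gamma$ be given by (\ref{Phi}) and Lemma \ref{ibp} for these points. Take $G$ independent of the matrices, and put
\[
\varsigma^2=\frac{v\log2}D,\qquad A_{ij}=\Gamma_{ij}-\varsigma^2\,\E[G_iG_j].
\]
We have $\varsigma^2\E G_i^2=v\log(1/\eta)-6v\log\ell+O(1)$, and $\E[G_iG_j]=l-1$ if $i$ and $j$ first differ at level $l$. By (\ref{Gb}) and (\ref{sep}), w.o.p. and simultaneously for all $i\ne j$,
\[
A_{ij}\le3v\log\ell+C,\qquad4v\log\ell-C\le A_{ii}\le6v\log\ell+C.
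\]
Thus, with $K=\frac72v\log\ell$, the event
\[
\mathcal G=\{A_{ij}\le K\le A_{ii}\le2K\ \text{ for all }i\ne j\}
\]
holds w.o.p.

\emph{Step 2: interpolation.} For a vector $u$ indexed by the leaves, let
\[
\Psi(u)=\Big(\sum_ie^{\ell u_i}\Big)^{-\theta/\ell},\qquad p_i(u)=\frac{e^{\ell u_i}}{\sum_je^{\ell u_j}}.
\]
There are at most $e^{D\ell}$ leaves, so
\begin{equation}\label{soft}
e^{-\theta D}e^{-\theta\max_iu_i}\le\Psi(u)\le e^{-\theta\max_iu_i}.
\end{equation}
Let $U_s=\sqrt s\,\Phi+\sqrt{1-s}\,\varsigma G$ and $\varphi(s)=\E\Psi(U_s)$. Apply (\ref{stein}) to $\Phi$ and Gaussian integration by parts to $G$. For $0<s<1$, with $p_i=p_i(U_s)$, this gives
\begin{align*}
\varphi'(s)&=\frac12\sum_{i,j}\E\big[A_{ij}\,\partial_i\partial_j\Psi(U_s)\big]\\
&=\frac12\E\Big[\Psi(U_s)\Big(\theta^2\sum_{i,j}p_ip_jA_{ij}-\theta\ell\sum_{i,j}p_ip_j(A_{ii}-A_{ij})\Big)\Big].
\end{align*}
The expression in parentheses is at most $2\theta^2K$ on $\mathcal G$, and at most $C\ell N^2$ always. Bounding the maximum in (\ref{soft}) from below by one coordinate, and using Jensen's inequality and (\ref{onept}), we get $\E\Psi(U_s)^2\le N^C$ uniformly in $s$. By the Cauchy--Schwarz inequality, the contribution of $\mathcal G^c$ is then smaller than any negative power of $N$. In particular,
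\[
\varphi'(s)\le\theta^2K\varphi(s)+N^{-\theta\kappa(D)}.
\]
Now $\varsigma\sqrt{2\log2}\,L=\kappa(D)\ell-O(\log\ell)$. So (\ref{soft}) and Lemma \ref{brw} give $\varphi(0)\le\ell^CN^{-\theta\kappa(D)}$. Since $e^{\theta^2K}$ is a power of $\ell$, Gronwall's lemma and (\ref{soft}) yield
\begin{equation}\label{neg}
\E e^{-\theta\max_i\Phi_i}\le\ell^Ce^{-\theta\kappa(D)\ell}.
\end{equation}

\emph{Step 3: removing the smoothing.} Each $x_i$ lies in the middle third of $I$. The Poisson kernel in (\ref{Phi}) therefore gives mass at most $C\eta\ell^2$ to $\R\setminus I$. Also $|\E\widetilde h_i|\le C$ by (\ref{onept}). By (\ref{rig}), w.o.p. and for all $i$,
\[
\Phi_i\le\sup_{x\in I}h(X_{n_i}(t_i),x)+C\eta\ell^4+C.
\]
The claim follows from (\ref{neg}) and Markov's inequality. The exceptional probability is absorbed in the bound, because $e^{-\theta y}\ge N^{-\theta\kappa(D)}$.
\end{proof}

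The two propositions determine the rate for the general model.

\begin{theorem}\label{general}
Let $\beta\in\{1,2\}$, assume (\ref{reg}), and set $Z_n=\sup_{t\in J}h^*(X_n(t))$. For all large $n$ and all $y\ge0$,
\begin{equation}\label{conc}
\Pb\Big(\Big|Z_n-\frac1\pi\sqrt{\frac{2d}\beta}\,\log n\Big|>y\Big)\le(\log n)^Ce^{-y}.
\end{equation}
Almost surely,
\begin{equation}\label{as}
\liminf_{n\to\infty}\frac{Z_n}{\log n}=\frac1\pi\sqrt{\frac{2d}\beta},\qquad
\limsup_{n\to\infty}\frac{Z_n}{\log n}=\frac1\pi\sqrt{\frac{2(d+1)}\beta}.
\end{equation}
\end{theorem}

\begin{proof}
We use only that $Z_n\ge0$ and the following consequences of Propositions \ref{upper} and \ref{lower}. For every $\theta>0$ and $\alpha\in\{0,1\}$,
\begin{gather}
\E e^{\theta Z_n}\le(\log n)^Cn^{d+v\theta^2/2},\label{U}\\
\Pb\Big(\max_{N\le n\le(1+\alpha)N}Z_n\le\kappa(d+\alpha)\log N-y\Big)\le(\log N)^Ce^{-\theta y},\qquad y\ge0.\label{Lo}
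\end{gather}
For $y>\kappa(d+\alpha)\log N$ the event in (\ref{Lo}) is empty.

Let $D\ge d$ and take $\theta=\sqrt{2D/v}>1$ in (\ref{U}). Then $\theta\kappa(D)=2D$, so
\begin{equation}\label{tail}
\Pb\big(Z_n>\kappa(D)\log n+y\big)\le(\log n)^Cn^{d-D}e^{-y},\qquad y\ge0.
\end{equation}
The case $D=d$, together with (\ref{Lo}) for $\alpha=0$, gives (\ref{conc}).

By (\ref{conc}), $Z_n/\log n\to\kappa(d)$ almost surely along a subsequence, so the lower limit is at most $\kappa(d)$. For $D>d+1$ the bound (\ref{tail}) is summable, so the upper limit is at most $\kappa(d+1)$. Finally, take $y=\epsilon\log N$ and $\theta=2/\epsilon$ in (\ref{Lo}). The probabilities are summable in $N$. By the Borel--Cantelli lemma with $\alpha=0$, the lower limit is at least $\kappa(d)-\epsilon$. With $\alpha=1$, the upper limit is at least $\kappa(d+1)-\epsilon$. This proves (\ref{as}).
\end{proof}

\section{The rate of convergence to the non-commutative fractional Brownian motion}

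Two points separate Theorem \ref{main} from Theorem \ref{general}. The time interval contains $0$, which we handle by self-similarity. The L\'evy distance is smaller than the Kolmogorov distance, but the loss is negligible where the limiting density is small, so we place the interval $I$ near the edge.

\begin{proof}[Proof of Theorem \ref{main}]
Here $\beta=1$ and $d=1+1/(2H)$, so that
\[
\kappa(d)=\pi^{-1}\sqrt{2+1/H},\qquad\kappa(d+1)=\pi^{-1}\sqrt{4+1/H}.
\]
By the proof of Theorem \ref{general}, it suffices to check (\ref{U}) and (\ref{Lo}) with $\Delta_n$ in place of $Z_n$.

Let $X_n(t)=t^{-H}B^{(n)}(t)$. The covariance $r$ of $t^{-H}b_{ij}(t)$ satisfies
\begin{equation}\label{rf}
2(st)^H\big(1-r(s,t)\big)=|t-s|^{2H}-(t^H-s^H)^2.
\end{equation}
Hence, for all real $u,u'$,
\[
1-r(e^u,e^{u'})\le\min\Big\{2,\ \tfrac12\big(2\sinh\tfrac{|u-u'|}2\big)^{2H}\Big\}\le C|u-u'|^{2H}.
\]
Let $s_n=n^{-2/H}$. Proposition \ref{upper} applies to $u\mapsto X_n(e^u)$ on $[\log s_n,\log T]$, an interval of length $O(\log n)$. The Kolmogorov distance is invariant under dilations and dominates $d_L$, so $n\,d_L(\mu_t^{(n)},\mu_t)\le h^*(X_n(t))$. This gives the bound (\ref{U}) for the supremum over $[s_n,T]$.

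For $t\le s_n$ we compare both measures with $\delta_0$:
\[
n\,d_L(\mu_t^{(n)},\mu_t)\le2nt^H+n\|B^{(n)}(t)\|\le\frac2n+\sqrt{\frac2n}\,V_n,\qquad
V_n=s_n^{-H}\max_{i\le j\le n}\,\sup_{t\le s_n}|b_{ij}(t)|.
\]
By self-similarity and Fernique's theorem, $\E e^{V_n}\le Cn^2$. Jensen's inequality gives
\[
\E e^{\theta\sqrt{2/n}\,V_n}\le(Cn^2)^{\theta\sqrt{2/n}}\le2
\]
for large $n$. Since $\Delta_n$ is the larger of the suprema over $[0,s_n]$ and $[s_n,T]$, it satisfies (\ref{U}).

For (\ref{Lo}), take $J=[T/2,T]$. The function $|t^H-s^H|/|t-s|^H$, extended by $0$ on the diagonal, is continuous and strictly less than $1$ on $J^2$. So (\ref{rf}) implies (\ref{reg}). Take $I=[2-2\ell^{-2},2-\ell^{-2}]$, and note that $\varrho\le C/\ell$ on $I$ and to its right. For any $n$, $t\in J$ and $x\in I$, put $\epsilon=d_L(\mu^{(n)}_t,\mu_t)$. Then
\[
\frac1nh(X_n(t),x)=\mu_t^{(n)}(-\infty,t^Hx]-F(x)\le F(x+t^{-H}\epsilon)-F(x)+\epsilon\le\Big(1+\frac C\ell\Big)\epsilon.
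\]
Consequently, for $y\ge0$, the inequality $\Delta_n\le\kappa(d+\alpha)\ell-y$ implies
\[
\sup_{t\in J,\,x\in I}h(X_n(t),x)\le\kappa(d+\alpha)\ell-(y-C_1)
\]
for a constant $C_1$. For $y\ge C_1$, (\ref{Lo}) now follows from Proposition \ref{lower}. For $y<C_1$ its right-hand side exceeds $1$ when $N$ is large. This completes the proof.
\end{proof}

\end{document}
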